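# Almost-Optimal Query Complexity for Edit Distance with Block Operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many characters of two length-$n$ strings must be read to decide whether their distance is at most $k$ or more than $K$, when whole substrings can be relocated at unit cost.

For *edit distance with moves* we show that $(nk/K+n/\sqrt K)\cdot n^{o(1)}$ queries suffice, and that this is optimal up to the factor $n^{o(1)}$ for $K\ge k^2$. For *block edit distance*, where substrings can also be copied and uncopied, we determine the complexity for every gap: it is $\widetilde\Theta(nk/K+n/\sqrt K)$ for $K\le n/\log^3 n$. For both distances, $n^{1-\Omega(1)}$ queries suffice exactly when $K/k\ge n^{\Omega(1)}$. This separates them from ordinary edit distance, where subpolynomial gaps can be decided in truly sublinear time.

Our main algorithm groups the substrings of both inputs into cells of small Hamming radius and tests by precision sampling whether the cells are balanced. A coarse fractional alignment, learned beforehand, keeps the variance of this test small.

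## 1 Introduction

The *edit distance with moves* $\mathrm{EDM}(X,Y)$ is the least number of operations that turn $X$ into $Y$, where an operation inserts, deletes or substitutes a character, or moves a substring elsewhere. The *block edit distance* $\mathrm{BED}(X,Y)$ also allows copying a substring and undoing such a copy [CPSV00, MS00]. These measures are used when data changes by rearrangement, as genomes and versioned documents do.

Computing $\mathrm{EDM}$ is NP-hard [SS07]. Cormode and Muthukrishnan [CM07] gave an $O(\log n\log^*n)$-approximation in near-linear time, and Gańczorz, Gawrychowski, Jeż and Kociumaka [GGJK18] obtained the ratio $O(\log n)$ for both distances. These algorithms read the whole input.

For ordinary edit distance much less reading is needed. The standard formulation is the *$(k,K)$-gap problem*: given query access to $X$ and $Y$, decide with probability $2/3$ whether their distance is at most $k$ or more than $K$. After the first algorithm of Batu et al. [BEK+03], the $(k,k^2)$-gap problem was solved in time $\widetilde O(n/k+\mathrm{poly}(k))$ [GKS19, KS20]. The same time was later shown to suffice for the $(k,k^{1+o(1)})$-gap [BCFN22, BCFK24].

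Those algorithms rely on the fact that $k$ edits displace each character by at most $k$ positions. A single move destroys this property. To our knowledge, the only sublinear algorithm in the presence of moves is the tester of Fischer, Magniez and de Rougemont [FMR10], which targets distances linear in $n$. Can smaller distances be approximated with few queries, and if so, with which gap?

**Our Contribution.** We give upper bounds for both distances and lower bounds that match them in a wide range. The notation $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hides factors polylogarithmic in $n$.

**Theorem 1 (Main Theorem).** *For $1\le k\le K\le n$, the $(k,K)$-gap problem for $\mathrm{EDM}$ can be solved with*
$$\Big(\frac{nk}{K}+\frac n{\sqrt K}\Big)\cdot 2^{O(\log^{2/3}n)}$$
*queries. If $K/k\ge 2^{c\log^{2/3}n}$ for a suitable constant $c$, the algorithm runs in polynomial time.*

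**Theorem 2 (Block Edit Distance).** *If $K\ge k\log^c n$ for a suitable constant $c$, the $(k,K)$-gap problem for $\mathrm{BED}$ can be solved non-adaptively in time $\widetilde O(nk/K+n/\sqrt K)$.*

**Theorem 3 (Lower Bounds).** *Let $1\le k\le K\le n/\log^3n$. Over an alphabet of polynomial size, even adaptive algorithms for the $(k,K)$-gap problem need*

* *(a) $\Omega(n/\sqrt K)$ queries for either distance,*
* *(b) $\widetilde\Omega(nk/K)$ queries for $\mathrm{BED}$,*
* *(c) $\widetilde\Omega(nk^2/K^2)$ queries for $\mathrm{EDM}$.*

**Corollary 4 (Tight Bounds).** *In the range of Theorem 3, the query complexity for $\mathrm{BED}$ is $\widetilde\Theta(nk/K+n/\sqrt K)$. For $\mathrm{EDM}$ it is $n^{1\pm o(1)}/\sqrt K$ whenever $K\ge k^2$. For both distances it is $n^{1-\Omega(1)}$ if and only if $K/k\ge n^{\Omega(1)}$.*

We leave two questions about $\mathrm{EDM}$ open. Our bounds do not match for polynomial gaps with $K<k^2$. Also, Theorem 1 is sublinear in queries but not in running time.

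**Block Edits versus Character Edits.** Let $k$ be a small power of $n$ and allow about $n/k$ queries. For ordinary edit distance this budget separates $k$ from $k^{1+o(1)}$ [BCFN22]. For both block distances it separates $k$ from $k^2$, and by Theorem 3(a) the exponent $2$ cannot be lowered.

**Our Techniques.** We compare the multisets of substrings of $X$ and $Y$ at several lengths, as in [Ukk92, OR07, FMR10]. To do so with few queries, we round substrings to nearby centers. The centers come from a hierarchy of random samples of the kind used by Thorup and Zwick [TZ05].

We then apply the precision sampling of Andoni, Krauthgamer and Onak [AKO10, AKO11]. As in Bringmann, Cassis, Fischer and Nakos [BCFN22], the precision of a subproblem sets the rate at which its characters are queried. Our main new step is to bound the total variance of the subproblems through a fractional alignment.

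**Comparison to Fischer, Magniez and de Rougemont [FMR10].** Their tester works at additive accuracy $\varepsilon n$. Its query complexity is independent of $n$ but exponential in $1/\varepsilon$. It is therefore preferable for constant $\varepsilon$ and constant alphabets, but gives no sublinear bound for $K\le n^{1-\Omega(1)}$. Raskhodnikova, Ron, Rubinfeld and Smith [RRRS13] study the related task of estimating the Lempel–Ziv size of a single string.

**Outline.** Section 2 fixes notation. Section 3 states the ingredients and the algorithm for Theorem 1, and Section 4 analyzes them. Appendix A proves a combinatorial lemma. Appendices B and C prove Theorems 2 and 3.

## 2 Preliminaries

We assume that $n$ is large and that characters are integers bounded by $\mathrm{poly}(n)$. The integer $\tau$ is a sufficiently large constant multiple of $\log n$. "With high probability" means with probability $1-n^{-c}$ for a large constant $c$. We write $\mathrm{HD}$ for Hamming distance.

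**Operations.** A move replaces $UVWZ$ by $UWVZ$. A copy inserts a duplicate of a substring, and an uncopy is the inverse of a copy. Both distances are metrics, and $\mathrm{BED}\le\mathrm{EDM}$.

Every operation creates at most $3\lambda$ new distinct substrings of length $\lambda$, and at most one new character. So both distances are at least the number of distinct characters of $X$ that are missing from $Y$.

Appending the same run of a fresh character to $X$ and $Y$ changes neither distance. Indeed, erasing that character throughout a sequence of operations leaves a valid sequence.

**Windows.** For a length $\lambda\le n$, the *window* $X_j$ is the length-$\lambda$ substring of $X$ that starts at position $j$, read cyclically. Together $X$ and $Y$ have $2n$ windows. Let $\mathcal W_\lambda$ be the set of their contents, and for $w\in\mathcal W_\lambda$ put
$$\nu_\lambda(w)=|\{j:X_j=w\}|-|\{j:Y_j=w\}|.$$
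Taking prefixes shows that $\|\nu_\lambda\|_1$ is nondecreasing in $\lambda$.

We write $\delta_x$ for the unit mass at $x$. A map $h$ acts on signed measures by $h\delta_x=\delta_{h(x)}$.

**Pieces.** A *piece* is a pair of intervals of equal length, one in $X$ and one in $Y$. It *aligns* their corresponding positions.

**Proposition 5 (Few Pieces).** *If $\mathrm{EDM}(X,Y)\le k$, then at most $4k$ pieces partition both strings, where each piece has length one or consists of two equal substrings. Consequently $\|\nu_\lambda\|_1\le 8k\lambda$.*

*Proof.* Follow the characters of $X$ through the operations. Each operation adds at most three cuts to $X$, giving at most $3k+1$ intervals. Each interval either survives intact or is a single removed character. Since $|X|=|Y|$, the removed characters can be paired with the new characters of $Y$. In each piece, all but at most $\lambda$ aligned pairs $(j,j')$ satisfy $X_j=Y_{j'}$. ∎

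## 3 Overview

In Sections 3 and 4 we assume
$$n=B^s,\qquad B=2^{s^2}$$
for an integer $s$. Then $\tau$ and $2^{O(s)}$ are both $B^{o(1)}$. A *scale* is a length $\lambda\in\{1,B,\dots,B^{s-1}\}$.

We fix integers $1\le r\le k$. The goal is to distinguish $\mathrm{EDM}\le k$ from $\mathrm{EDM}>B^{O(1)}kr$ with $B^{O(1)}n/r$ queries.

### 3.1 The Ingredients

**First Ingredient: Window Counts.** The bound on $\|\nu_\lambda\|_1$ in Proposition 5 has a converse, which we prove in Appendix A.

**Lemma 6 (Windows Control the Distance).** *If $n$ is a power of two, then*
$$\mathrm{EDM}(X,Y)\le O(\log^3n)\cdot\Big(1+\max_{\lambda=1,2,4,\dots,n}\|\nu_\lambda\|_1/\lambda\Big).$$

A sample of rate $1/r$ cannot reliably tell apart windows that differ in far fewer than $r$ places. The next lemma shows that such windows may be identified, at the price of a factor of about $r$.

**Lemma 7 (Rounding).** *Let $L=2^{O(s)}$. For each scale $\lambda$, independently, let $h_\lambda:\mathcal W_\lambda\to\mathcal W_\lambda$ be a random map such that*

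1. *with probability $1-O(1/B)$, all $x$ satisfy $\mathrm{HD}(x,h_\lambda(x))\le Lr$;*
2. *for all $x,y$, we have $\Pr[h_\lambda(x)\ne h_\lambda(y)]\le \mathrm{HD}(x,y)/r$.*

*Then with probability $1-o(1)$,*
$$\mathrm{EDM}(X,Y)\le B^{O(1)}\,r\,\Big(1+\max_\lambda\|h_\lambda\nu_\lambda\|_1/\lambda\Big).$$

**Second Ingredient: Cells.** We need a rounding whose classes can be examined one at a time. Windows in the following lemma are addressed by their positions.

**Lemma 8 (Cells).** *For each scale $\lambda$ there is a random partition of the $2n$ windows into at most $2n(s+1)$ cells, some possibly empty. Each cell $C$ has a window as its center and a capacity $N_C$, and both are known without queries. Two windows $x,y$ lie in different cells with probability at most $\mathrm{HD}(x,y)/r$. With probability $1-O(1/B)$:*

* *(a) Every window is within Hamming distance $2^{O(s)}r$ of the center of its cell.*
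* *(b) $|C|\le N_C$ for every cell, and $\sum_C N_C\le B^2n$.*
* *(c) After $Bn/r$ initial queries, any cell $C$ can be opened with $B^2\lambda$ queries. Opening either shows that $C$ is empty, or yields a list $\Lambda_C\supseteq C$ of at most $N_C$ windows and a membership test. The test decides with $B\lambda/r$ queries whether any given window lies in $C$.*

The *imbalance* $D_C$ is the number of windows of $X$ in $C$ minus the number of windows of $Y$ in $C$. By Proposition 5 and Lemma 7, it suffices to distinguish, at each scale, $\sum_C|D_C|\le 8k\lambda$ from $\sum_C|D_C|\ge B^5k\lambda$.

**Third Ingredient: A Coarse Alignment.** A cell can be far larger than its imbalance, so estimating its two counts separately is too noisy. We therefore pair up windows in advance so that most pairs cancel.

**Lemma 9 (Coarse Alignment).** *There is a polynomial-time algorithm with $O(n/r)$ expected queries that either reports FAR or outputs a doubly stochastic $n\times n$ matrix $\mu$. It never reports FAR if $\mathrm{EDM}(X,Y)\le k$. With high probability, any output satisfies, at every scale,*
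$$\sum_{j,j'}\mu(j,j')\min\big(1,\mathrm{HD}(X_j,Y_{j'})/r\big)\le 8\tau kr\lambda .$$

A *random partner* of $X_j$ is $Y_{j'}$ with probability $\mu(j,j')$, and symmetrically for windows of $Y$. Let $p_C(x)$ be the probability that a random partner of $x$ lies outside $C$. Put $\operatorname{sgn}(x)=1$ for windows of $X$ and $\operatorname{sgn}(x)=-1$ for windows of $Y$. Pairs inside $C$ cancel, so
$$D_C=\sum_{x\in C}\operatorname{sgn}(x)\,p_C(x).\tag{1}$$
The variance of our estimates is governed by the *boundary* $E_C=\sum_{x\in C}p_C(x)$.

**Lemma 10 (Estimating an Imbalance).** *Assume properties (b) and (c) of Lemma 8. Given a cell $C$ and a precision $u\in(0,1]$, we can compute $\widetilde D_C$ such that, with high probability,*
$$|\widetilde D_C-D_C|\le k\lambda u+E_C/k .$$
*No queries are made if $N_C<k\lambda u$. Otherwise we open $C$ and make at most $4\tau BN_C/(ru)$ further queries.*

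### 3.2 The Algorithm

The total imbalance may sit in one cell or be spread thinly over many. Random precisions handle both cases.

> **Algorithm 1.**
> 1. Run Lemma 9. If it reports FAR, return FAR.
> 2. For each scale $\lambda$, draw an independent partition by Lemma 8. For each of its cells $C$:
>    * draw $u_C$ uniformly from $(0,1]$;
>    * compute $\widetilde D_C$ by Lemma 10 with precision $u_C$;
>    * if $|\widetilde D_C|>B^3k\lambda u_C$, return FAR.
> 3. Return CLOSE.

By Lemma 9 the boundaries sum to about $kr\lambda$, so the error terms $E_C/k$ sum to about $r\lambda$. This is harmless when $r\le k$. That constraint is the source of the term $n/\sqrt K$ in Theorem 1.

## 4 The Algorithm in Detail

### 4.1 Rounding

*Proof of Lemma 7.* A *flow* is a sum $\beta=\sum_e w_e(\delta_{x_e}-\delta_{y_e})$ with $w_e\ge0$ and $x_e,y_e\in\mathcal W_\lambda$. Its cost is $\sum_e w_e\mathrm{HD}(x_e,y_e)$. Note that $\|\beta\|_1\le2\operatorname{cost}(\beta)$.

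Let $A=\max(2,\max_\lambda\|h_\lambda\nu_\lambda\|_1/\lambda)$. Going from long windows to short ones, we write $\nu_\lambda=\alpha_\lambda+\beta_\lambda$, where $\|\alpha_\lambda\|_1\le A\lambda$ and $\beta_\lambda$ is a flow of cost $b_\lambda\lambda$. We start with $\alpha_n=\nu_n$ and $\beta_n=0$.

Let $\Pi$ replace a window of length $B\lambda$ by its $B$ consecutive parts of length $\lambda$, each with weight $1/B$. Then $\Pi\nu_{B\lambda}=\nu_\lambda$. Thus $\nu_\lambda=\alpha+\beta$ with $\alpha=\Pi\alpha_{B\lambda}$ and $\beta=\Pi\beta_{B\lambda}$, and
$$\|\alpha\|_1\le AB\lambda,\qquad \operatorname{cost}(\beta)=b_{B\lambda}\lambda .$$
With $h=h_\lambda$, define
$$\alpha_\lambda=h\nu_\lambda,\qquad \beta_\lambda=(\alpha-h\alpha)+\beta-h\beta .$$
These sum to $\nu_\lambda$. By property 1, $\alpha-h\alpha$ is a flow of cost at most $Lr\cdot AB\lambda$.

The flow $\beta$ depends only on larger scales, so it is independent of $h$. By property 2 and Markov's inequality, with probability $1-1/s^2$ the pairs of $\beta$ that $h$ separates have total weight at most $s^2\operatorname{cost}(\beta)/r$. Only these pairs contribute to $h\beta$, and $h$ increases the distance of each by at most $2Lr$. Hence $\operatorname{cost}(h\beta)\le(1+2Ls^2)\operatorname{cost}(\beta)$, and
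$$b_\lambda\le LrAB+(2+2Ls^2)\,b_{B\lambda}.$$

There are $s$ steps, and $(2+2Ls^2)^s=B^{O(1)}$. So with probability $1-o(1)$, every scale satisfies
$$\|\nu_\lambda\|_1\le (A+2b_\lambda)\lambda\le B^{O(1)}rA\lambda .$$
The same bound is trivial for $\lambda=n$. By monotonicity it extends to all powers of two, with one more factor $B$. Now apply Lemma 6. ∎

### 4.2 Constructing the Cells

*Proof of Lemma 8.* Make the following independent choices.

* A *mask* $M$ contains each offset in $\{0,\dots,\lambda-1\}$ with probability $1/r$.
* A *sample* contains each position of $X$ and of $Y$ with probability $1/r$. Reading it accounts for the initial queries.
* For $i=0,\dots,s$, a set $S_i$ contains each window with probability $B^i/n$. In particular $S_s$ contains all windows.

Let $d(x,y)$ be the number of offsets in $M$ at which the windows $x$ and $y$ differ. This is a pseudometric, and all balls below refer to it. Put
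$$\rho_i=100^{s-i}\tau,\qquad N_i=\tau nB^{1-i}.$$

**The partition.** The *stage* of $x$ is the least $i$ for which $\mathrm{Ball}(x,\rho_i)$ meets $S_i$. Let $c$ be the first element of this intersection in a fixed order. Then $x$ belongs to the cell $(i,c)$. There is one cell for each $i$ and each $c\in S_i$. Its center is $c$ and its capacity is $N_i$.

Windows that agree on $M$ lie in the same cell. So $x$ and $y$ are separated with probability at most $\mathrm{HD}(x,y)/r$.

**Typical events.** Let $e(c,x)$ be the number of offsets at which $c$ and $x$ differ and the position of $x$ is sampled. Once $c$ has been read, we know $e(c,x)$ for every $x$. Both $d(c,x)$ and $e(c,x)$ are binomial with mean $H=\mathrm{HD}(c,x)/r$.

By Chernoff bounds, the following hold with high probability for all $c,x,i$.

1. Both $d(c,x)$ and $e(c,x)$ lie in $[H/2-\tau,\,2H+\tau]$.
2. If $\mathrm{Ball}(x,\rho_i)$ misses $S_i$, then it has at most $N_{i+1}$ elements.
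3. If $|\mathrm{Ball}(x,100\rho_i)|\le N_i$, then this ball has at most $3\tau B$ elements of $S_i$.
4. $|S_i|\le\tau B^i$.

By Markov's inequality, with probability $1-O(1/B)$ we also have $|M|\le B\lambda/r$, and the sample has at most $Bn/r$ positions. Assume all of these events.

**Properties (a) and (b).** By event 1, a window is within Hamming distance $4\rho_0r$ of its center. This proves (a).

If $x$ has stage $i$, then
$$|\mathrm{Ball}(x,100\rho_{i'})|\le N_{i'}\quad\text{for all } i'\le i.\tag{2}$$
For $i'\ge1$ this is event 2 applied to $i'-1$. For $i'=0$ it holds because $N_0\ge2n$.

The cell of $x$ lies in $\mathrm{Ball}(x,2\rho_i)$, so it has at most $N_i$ elements. By event 4 the capacities sum to at most $(s+1)\tau^2Bn\le B^2n$. This proves (b).

**Property (c).** Define $\mathrm{List}(c,\rho)=\{x:e(c,x)\le9\rho\}$. For $\rho\ge\tau$, event 1 gives
$$\mathrm{Ball}(c,\rho)\subseteq\mathrm{List}(c,\rho)\subseteq\mathrm{Ball}(c,41\rho).$$
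To open $C=(i,c)$, read $c$ and set $\Lambda_C=\mathrm{List}(c,\rho_i)$, which contains $C$. The *rivals* of $C$ are the windows in $S_{i'}\cap\mathrm{List}(c,2\rho_{i'})$, over all $i'\le i$.

Suppose that $C$ contains some $x$. Then $\mathrm{List}(c,2\rho_{i'})\subseteq\mathrm{Ball}(x,83\rho_{i'})$ for every $i'\le i$. By (2) and event 3, we have $|\Lambda_C|\le N_i$, and there are at most $3\tau B(s+1)<B^2$ rivals. So if either bound fails, we know that $C$ is empty. Otherwise we read all rivals, for a total of at most $B^2\lambda$ queries.

To test a window $y$, read it on $M$. If $d(y,c)>\rho_i$, then $y\notin C$. Otherwise, for each $i'\le i$, every element of $S_{i'}\cap\mathrm{Ball}(y,\rho_{i'})$ lies within $2\rho_{i'}$ of $c$ and is therefore a rival. So we can compute the cell of $y$. ∎

### 4.3 Estimating Imbalances

*Proof of Lemma 9.* Query each position of $X$ and of $Y$ independently with probability $1/r$. Call a piece *admissible* if it has length one, or if it aligns no two queried positions that hold different characters.

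A piece with more than $\tau r^2$ mismatches is admissible with probability at most $(1-r^{-2})^{\tau r^2}\le e^{-\tau}$. There are at most $n^3$ pieces. So with high probability every admissible piece has at most $\tau r^2$ mismatches.

By linear programming, look for nonnegative weights on the admissible pieces such that the total weight is at most $4k$ and each position of either string is covered with weight exactly $1$. If there are none, report FAR. By Proposition 5 this cannot happen when $\mathrm{EDM}(X,Y)\le k$. Otherwise let $\mu(j,j')$ be the total weight of the pieces that align $j$ with $j'$. This matrix is doubly stochastic.

In one piece, at most $\lambda$ aligned pairs have windows that extend beyond the piece. The windows of the other pairs have total Hamming distance at most $\lambda\tau r^2$. The sum in the lemma is thus at most $4k(\lambda+\lambda\tau r)\le8\tau kr\lambda$. ∎

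*Proof of Lemma 10.* If $N_C<k\lambda u$, return $0$, which is accurate enough because $|D_C|\le N_C$. Otherwise open $C$, and return $0$ if it is found to be empty.

Draw $x$ uniformly from $\Lambda_C$, and draw a random partner $y$ of $x$. With two membership tests compute
$$Z=|\Lambda_C|\cdot\operatorname{sgn}(x)\cdot\mathbf 1[x\in C,\ y\notin C].$$
By (1), $\mathbb E Z=D_C$. Moreover $\mathbb EZ^2=|\Lambda_C|E_C\le N_CE_C$.

The mean of $t=\lceil N_C/(\lambda u)\rceil$ independent copies of $Z$ has variance at most $\lambda uE_C$. By Chebyshev's inequality, with probability at least $3/4$ its error is at most
$$2\sqrt{\lambda uE_C}\le k\lambda u+E_C/k .$$
Return the median of $\tau$ such means. Since $N_C\ge\lambda u$, we have $t\le2N_C/(\lambda u)$. So the $2\tau t$ membership tests make at most $4\tau BN_C/(ru)$ queries. ∎

### 4.4 Putting the Pieces Together

**Lemma 11 (Correctness).** *There is $\Gamma=B^{O(1)}$ such that, with probability $1-o(1)$, Algorithm 1 returns CLOSE if $\mathrm{EDM}(X,Y)\le k$ and FAR if $\mathrm{EDM}(X,Y)>\Gamma kr$.*

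*Proof.* We may assume that step 1 yields a matrix $\mu$ as in Lemma 9. Fix a scale. The sum $\sum_CE_C$ is twice the $\mu$-weight of the pairs that the partition separates. By Lemmas 8 and 9 its expectation is at most $16\tau kr\lambda$. By Markov's inequality and $r\le k$, with probability $1-O(\tau/B)$,
$$\sum_C E_C/k\le Bk\lambda.\tag{3}$$

With probability $1-o(1)$, inequality (3) and the properties of Lemma 8 hold at all $s$ scales. Condition on such partitions, and note that the precisions are independent of them. With high probability all estimates obey Lemma 10.

Suppose $\mathrm{EDM}(X,Y)\le k$. Equal windows share a cell, so $\sum_C|D_C|\le\|\nu_\lambda\|_1\le8k\lambda$. A cell can trigger FAR only if
$$|D_C|+E_C/k>(B^3-1)k\lambda u_C .$$
By (3) and a union bound over the cells, this has probability at most $(8+B)/(B^3-1)\le1/B$ per scale.

Suppose $\mathrm{EDM}(X,Y)>\Gamma kr$. Let $h_\lambda$ send each window to the center of its cell. These maps satisfy the hypotheses of Lemma 7, and $\|h_\lambda\nu_\lambda\|_1\le\sum_C|D_C|$. So if $\Gamma$ is a large enough constant power of $B$, then with probability $1-o(1)$ some scale has $\sum_C|D_C|\ge B^5k\lambda$.

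At this scale put $A_C=\max(0,|D_C|-E_C/k)$ and $\theta=(B^3+1)k\lambda$. Any cell with $A_C>\theta u_C$ triggers FAR. By (3), the probability that there is no such cell is at most $\exp(-\sum_CA_C/\theta)\le e^{-B}$. ∎

**Lemma 12 (Query Complexity).** *With probability $1-o(1)$, Algorithm 1 makes $O(sB^5n/r)$ queries and runs in polynomial time.*

*Proof.* Step 1 and the initial queries of Lemma 8 stay within this bound with probability $1-o(1)$. Fix a scale.

A cell is opened with probability at most $N_C/(k\lambda)$. So opening cells costs at most $B^2\lambda\cdot B^2n/(k\lambda)=B^4n/k$ queries in expectation. With probability $1-1/B$ it costs at most $B^5n/r$.

With probability $1-O(s/n)$, all precisions are at least $n^{-2}$. We have $\mathbb E[\mathbf 1[u\ge n^{-2}]/u]=2\ln n$. Hence $\sum_CN_C/u_C\le B^3n$ with probability $1-O(\tau/B)$. The further queries of Lemma 10 then number at most $4\tau B^4n/r$.

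A union bound over the scales gives the query bound. Under the same events every step takes polynomial time. ∎

### 4.5 Main Theorem

*Proof of Theorem 1.* Let $s=\lceil\log^{1/3}n\rceil$ and $B=2^{s^2}$. Pad both strings to length $B^s\le nB^3$.

If $K<\Gamma k$, the claimed query bound allows us to read the whole input. Otherwise put
$$r=\Big\lfloor\min\Big(\frac K{\Gamma k},\sqrt{\frac K\Gamma}\Big)\Big\rfloor,\qquad k'=\max(k,r).$$
Then $1\le r\le k'$ and $\Gamma k'r\le K$. Run Algorithm 1 with parameters $k'$ and $r$, and stop it if it exceeds the bounds of Lemma 12. By Lemma 11 it solves the $(k,K)$-gap problem. It makes $B^{O(1)}n/r=B^{O(1)}(nk/K+n/\sqrt K)$ queries, and $B=2^{O(\log^{2/3}n)}$. ∎

## A Windows Control the Distance

We use Jeż's recompression [Jeż15] together with the symbol-count vectors of [CM07]. Arguments like the two claims below also underlie [CM07, GGJK18].

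*Proof of Lemma 6.* We parse strings in $R$ rounds. Each round cuts a string into blocks and replaces each block by a symbol that names the round and the content of the block.

* In odd rounds, the blocks are the maximal runs of equal symbols.
* In even rounds, every symbol is colored *left* or *right*. Each adjacent left–right pair is a block, and all other symbols are singleton blocks.

All strings use the same colorings. Whether two adjacent symbols share a block depends only on these two symbols.

After an odd round, adjacent symbols differ, so a random coloring merges each adjacent pair with probability $1/4$. Hence for $R=O(\log n)$ we can fix colorings that reduce each of $X$ and $Y$ to one symbol.

Let $W^{(t)}$ be the string $W$ after $t$ rounds. Let the vector $V(W)$ count the occurrences of each symbol in $W^{(0)},\dots,W^{(R)}$.

**Claim.** *$\|V(UW)-V(U)-V(W)\|_1=O(R^2)$ for all strings $U,W$.*

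We show by induction on $t$ that there are strings $P,S,U',W',M$ with
$$U^{(t)}=PU',\qquad W^{(t)}=W'S,\qquad (UW)^{(t)}=PMS,$$
where $|U'|,|W'|\le t$ and $|M|\le2t$. This is clear for $t=0$.

For the next round, cut $P$ into blocks on its own. All of its blocks except the last are blocks of both $U^{(t)}$ and $(UW)^{(t)}$. The last one lies within a single block of each. The symmetric statement holds for $S$. So $U'$ and $W'$ grow by at most one symbol, and $M$ by at most two. Thus round $t$ contributes at most $4t$ to the norm.

**Claim.** *$\mathrm{EDM}(X,Y)=O(1+\|V(X)-V(Y)\|_1)$.*

Let $d_t$ be the contribution of round $t$ to this norm. We choose disjoint pieces of equal substrings for $t=R,\dots,0$. We maintain that the covered symbols of $X^{(t)}$ and of $Y^{(t)}$ form the same multiset.

At level $t$, as long as both strings have an uncovered run of the same symbol, match the shorter run with a prefix of the longer one. Each such piece eliminates a run. Afterwards exactly $d_t$ symbols are uncovered, and they expand into at most $2d_t$ runs at level $t-1$.

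We end with at most $1+2\sum_td_t$ pieces and $d_0$ uncovered characters. One move per piece and one edit per uncovered character turn $X$ into $Y$.

**Telescoping.** Put $F_\lambda=\frac1\lambda\sum_w\nu_\lambda(w)V(w)$. Writing $w'$ and $w''$ for the two halves of $w$, we have
$$F_{2\lambda}-F_\lambda=\frac1{2\lambda}\sum_w\nu_{2\lambda}(w)\big(V(w)-V(w')-V(w'')\big).$$
By the first claim this has norm $O(R^2)\|\nu_{2\lambda}\|_1/(2\lambda)$. Also $\|F_1\|_1\le(R+1)\|\nu_1\|_1$.

The windows of length $n$ are the rotations of $X$ and $Y$. By the first claim, a rotation changes $V$ by $O(R^2)$. So $F_n$ is within $O(R^2)$ of $V(X)-V(Y)$. Summing over the $\log n$ lengths and applying the second claim proves the lemma. ∎

## B Block Edit Distance

With copies allowed, it is enough to find a source for each part of a string, and multiplicities no longer matter. This is the connection to Lempel–Ziv parsing used in [CPSV00, EMS03]. As in [RRRS13], we bound the number of parts through the number of distinct substrings.

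*Proof of Theorem 2.* Pad $n$ to a power of two. Let $r\le k$ be a power of two, and assume $k\ge\tau$. We distinguish $\mathrm{BED}\le k$ from $\mathrm{BED}>c'kr\log^3n$ in time $\widetilde O(n/r)$, for a constant $c'$. The theorem follows by taking $r=\min(K/k,\sqrt K)/\mathrm{polylog}(n)$ and replacing $k$ by $\max(k,r,\tau)$.

**The test.** Let $Z=YX$. For each level $\lambda=r,2r,\dots,n$, cut the second half of $Z$ into blocks of length $\lambda$. Choose a mask $M\subseteq\{0,\dots,2\lambda-1\}$ at rate $1/r$. A *reference* is a substring $Z[j..j+2\lambda)$ with $\lambda\mid j$.

A block $Z[i..i+\lambda)$ is *matched* if, for some $i'\in(i-\lambda,i]$, the substring $Z[i'..i'+2\lambda)$ exists and agrees on $M$ with a reference that starts before $i'$.

Sample each block with probability $\tau/k$. Return FAR if, at some level, more than $32\tau$ sampled blocks are unmatched. Repeat with $X$ and $Y$ exchanged, and return CLOSE if both runs pass.

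**Close strings.** Suppose $\mathrm{BED}(X,Y)\le k$. Consider a block at position $i$ that is not among the first two or last two of its level.

If $Z[i-\lambda..i+2\lambda)$ also occurs $d>0$ positions earlier, choose $i'\in(i-\lambda,i]$ with $\lambda\mid i'-d$. This shows that the block is matched.

So if the block is unmatched, the $\lambda$ substrings of length $4\lambda$ that start in $(i-2\lambda,i-\lambda]$ are all leftmost occurrences in $Z$. Taken over all such blocks, these are distinct substrings of $X$ that do not occur in $Y$. There are at most $12k\lambda$ of those. Hence each level has at most $12k+4\le16k$ unmatched blocks, and the test passes with high probability.

**Far strings.** With high probability two facts hold. First, the test fails if some level has more than $64k$ unmatched blocks. Second, substrings that agree on $M$ differ in at most $\tau r$ positions.

Suppose that the test passes. Partition $X$ from the top level down, keeping matched blocks and halving unmatched ones. At level $r$, split the unmatched blocks into characters. This gives $O(k\log n)$ matched blocks and $O(kr)$ characters.

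A matched block consists of at most $\tau r$ characters and at most $\tau r+1$ stretches that have an earlier, possibly overlapping, occurrence in $Z$. By repeated doubling, such a stretch can be appended with $O(\log n)$ copies. Therefore $\mathrm{BED}(Y,YX)=O(kr\log^3n)$. The same bound holds for $\mathrm{BED}(X,XY)$, and one move turns $YX$ into $XY$. So $\mathrm{BED}(X,Y)=O(kr\log^3n)$.

**Running time.** Compare substrings by the fingerprint $\sum_{m\in M}c_mW[m]$, with random coefficients $c_m$ modulo a sufficiently large prime of size $\mathrm{poly}(n)$. With high probability no false collision occurs.

At each level, fingerprinting all references and storing the leftmost one for each value takes expected time $\widetilde O(n/r)$. For a sampled block, one convolution yields all its fingerprints in time $\widetilde O(\lambda)$, for an expected total of $\widetilde O(n/k)$. Markov's inequality turns these expectations into a worst-case budget. No query position depends on the input. ∎

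## C Lower Bounds

By Yao's principle it suffices to give distributions on close and far pairs that a deterministic algorithm with $Q$ queries cannot distinguish. We assume that the algorithm never repeats a query.

### C.1 A Hidden Rotation

The instance is a sparse version of the random shifts in [BEK+03].

*Proof of Theorem 3(a).* Let $\theta=c'K/n$ for a large constant $c'$. Each position of $X$ is independently $0$ with probability $1-\theta$. Otherwise it holds a *mark*, which is a uniform character from $\{1,\dots,n^4\}$.

In the close case, $Y$ is a uniformly random rotation of $X$, so $\mathrm{EDM}(X,Y)\le1$. In the far case, $Y$ is drawn independently in the same way as $X$. Then with probability at least $0.99$, more than $K$ distinct marks of $X$ are missing from $Y$, so $\mathrm{BED}(X,Y)>K$.

Fix a transcript that contains $z$ marks. At most $Qz$ rotations align a queried mark with a queried position of the other string. Under any other rotation, aligned queries both show $0$, so the transcript is at least as likely as in the far case. Its probability in the close case is therefore at least $1-Qz/n$ times its probability in the far case.

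In the far case $\mathbb Ez\le Q\theta$. So the total variation distance is at most $Q^2\theta/n$, which forces $Q=\Omega(n/\sqrt K)$. ∎

### C.2 Planted Words

The other two bounds use moment matching, as in lower bounds for support size and tolerant testing [RRSS09, CJKL22]. Interpolation at the squares also appears in [Špa08]. Let $T=\lceil\log n\rceil$.

Divide each string into $N=\lfloor n/\ell\rfloor$ slots of length $\ell$. Take $m$ words of length $\ell$ whose $m\ell$ characters are distinct and nonzero. Each word independently draws a *type* $(a,b)$ from a distribution $\mathcal P$, and receives $a$ copies in $X$ and $b$ copies in $Y$. The copies occupy uniformly random distinct slots, and all other positions hold $0$. If the copies do not fit, the instance is arbitrary.

**Lemma 13 (Matching Moments).** *Let $\mathcal P_0,\mathcal P_1$ be distributions on $\{0,\dots,A\}^2$ that give the same expectation to every polynomial of degree below $T$. Suppose both satisfy $m\,\mathbb E[a+b]\le N/8$, and let $1\le Q\le N/(\tau A)$. Then with high probability the copies fill at most half of the slots of each string, and $Q$ queries distinguish the two instances with advantage $o(1)$.*

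*Proof.* Switch the words from $\mathcal P_0$ to $\mathcal P_1$ one at a time. Since $A\le N/\tau$, a Chernoff bound shows that in every hybrid there are at most $N/2$ copies in total, except with probability $n^{-2}$.

Consider one switch, and fix the copies of all other words. They leave $F_1,F_2\ge N/2$ free slots in the two strings. The algorithm becomes a decision tree of depth at most $Q$ on the indicators of the free slots that hold the current word.

Expand the indicator of each accepting leaf into monomials. At most $\binom Qi$ leaves see exactly $i$ ones, and each gives at most $\binom Q{t-i}$ monomials of degree $t$. So there are at most $(2Q)^t$ monomials of degree $t$, each with coefficient $\pm1$.

A monomial with $t_1$ variables in $X$ and $t_2$ variables in $Y$ has expectation
$$\frac{(a)_{t_1}(b)_{t_2}}{(F_1)_{t_1}(F_2)_{t_2}}\le(8Q)^{-(t_1+t_2)},$$
where $(\cdot)_t$ is the falling factorial. This expectation is a polynomial of degree $t_1+t_2$ in $(a,b)$.

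Hence the acceptance probability is within $\sum_{t\ge T}4^{-t}$ of a polynomial of degree below $T$. One switch changes it by $O(n^{-2})$, and there are at most $n$ switches. ∎

**Lemma 14 (Interpolation).** *For every integer $\gamma\ge1$ there is a signed measure $w$ on $\{0,\gamma,4\gamma,\dots,T^2\gamma\}$ with $\|w\|_1\le7/\gamma$ such that $\sum_bw(b)f(b)=f(1)-f(0)$ for every polynomial $f$ of degree at most $T$. In particular, $w$ has total mass zero.*

*Proof.* Let $L_j$ be the Lagrange basis polynomial of the node $\gamma j^2$. For $j\ge1$,
$$|L_j(1)|\le\frac1{\gamma j^2}\prod_{1\le i\le T,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac1{\gamma j^2}\cdot\frac{2\,(T!)^2}{(T-j)!\,(T+j)!}\le\frac2{\gamma j^2}.$$
Take $w=\sum_{j=1}^TL_j(1)(\delta_{\gamma j^2}-\delta_0)$. ∎

*Proof of Theorem 3(b) and (c).* If $k<\log^4n$, both bounds follow from (a). Otherwise put
$$m=\lfloor k/(c'T^2)\rfloor,\qquad \ell=\lceil4K/m\rceil$$
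for a large constant $c'$.

All distributions below have $\mathbb E[a+b]=O(T^2)$. So $K\le n/\log^3n$ ensures $m\,\mathbb E[a+b]\le N/8$. In both far distributions, a word has type $(1,0)$ with probability at least $1/3$. Then with probability $1-o(1)$, more than $m\ell/4\ge K$ characters of $X$ are missing from $Y$, and both distances exceed $K$.

It remains to define the distributions and check the close cases. Lemma 13 then gives the lower bound $N/(\tau A)$, and there is nothing to prove if this is less than $1$.

**Part (b).** Fix $a=1$, and take $w$ from Lemma 14 with $\gamma=8$. The measure $\sigma=\delta_1-\delta_0-w$ annihilates all polynomials of degree at most $T$. Draw $b$ from the normalized positive part of $\sigma$ in the close case, and from its normalized negative part in the far case.

We have $\sigma(0)\le-9/16$, and each part has mass at most $23/16$. So $b=0$ has probability at least $1/3$ in the far case, and never occurs in the close case.

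In the close case, move the words of $X$ to the front and create the missing copies. Remove the surplus zeros by one uncopy, which is possible because at least half of $Y$ consists of zeros. Then move the words into place. This takes $O(mT^2)$ operations, which is at most $k$ for large $c'$.

With $A=8T^2$, the lower bound is $\widetilde\Omega(n/\ell)=\widetilde\Omega(nk/K)$.

**Part (c).** Take $w$ from Lemma 14 with $\gamma=\ell$. Let the close and far distributions be proportional to
$$\delta_{(1,1)}+\delta_{(0,0)}+(w\otimes w)^-\qquad\text{and}\qquad\delta_{(1,0)}+\delta_{(0,1)}+(w\otimes w)^+,$$
respectively. The difference of these two measures is $(\delta_1-\delta_0)\otimes(\delta_1-\delta_0)-w\otimes w$. So they have the same mass, which lies in $[2,3]$, and the same moments of degree below $T$.

In the close case, call a word *heavy* if its type comes from $(w\otimes w)^-$. This has probability $O(1/\ell^2)$, and the copies of a heavy word contain at most $2\ell^2T^2$ characters.

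Overwrite all heavy copies by zeros. The two strings then contain the same words and equally many zeros, so $2m$ moves finish the transformation. Thus $\mathbb E[\mathrm{EDM}(X,Y)]=O(mT^2)$. For large $c'$, Markov's inequality gives $\mathrm{EDM}(X,Y)\le k$ with probability at least $0.99$.

With $A=\ell T^2$, the lower bound is $\widetilde\Omega(n/\ell^2)=\widetilde\Omega(nk^2/K^2)$. ∎
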